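\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\MC}{\textsc{mc}}
\newcommand{\DPM}{\textsc{dpm}}
\newcommand{\PMC}{\textsc{pmc}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NPC}{\mathsf{NPC}}

\title{Matching cuts and disconnected perfect matchings in graphs without long induced cycles: a complete dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{matching cut} (\MC) asks for an edge cut that is a matching, and \textsc{disconnected perfect matching} (\DPM) asks for a perfect matching containing such a cut. A graph is $k$-chordal if its induced cycles have length at most $k$. Both problems are known to be polynomial on $4$-chordal graphs. Le and Le proved that both are $\NP$-complete on $8$-chordal graphs and asked about $5\le k\le 7$. We show that both are solvable in polynomial time on $7$-chordal graphs. Thus the bound $8$ is optimal for \MC\ and \DPM\ unless $\Po=\NP$, and their complexity on $k$-chordal graphs is determined for every $k$. More generally, we decide in polynomial time whether a $7$-chordal graph has a matching that contains a matching cut and covers a prescribed set of vertices.
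\end{abstract}

\section{Introduction and results}

Colour the vertices of a graph red and blue, using both colours. The bichromatic edges form an \emph{edge cut}. If no two of them share a vertex, they form a (possibly empty) \emph{matching cut}. Chv\'atal~\cite{Chv} proved that \textsc{matching cut} (\MC), the question of whether a graph has a matching cut, is $\NP$-complete. Two variants are $\NP$-complete as well. \textsc{disconnected perfect matching} (\DPM)~\cite{BP} asks for a perfect matching that contains a matching cut. \textsc{perfect matching cut} (\PMC)~\cite{HT} asks for one that is itself a matching cut.

A graph is \emph{$k$-chordal} if it has no induced cycle with more than $k$ vertices. The following results were known for these classes.

\begin{theorem}[Moshi~\cite{Mos} for \MC; Le and Le~\cite{LL} for the other two]
\MC, \DPM\ and \PMC\ are polynomially solvable on $4$-chordal graphs.
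\end{theorem}

\begin{theorem}[Le and Le~\cite{LL}]\label{thm:hard}
\MC, \DPM\ and \PMC\ are $\NP$-complete on $8$-chordal graphs, even on those that are $\{3P_6,2P_7,P_{14}\}$-free.
\end{theorem}

Le and Le left open the cases $5\le k\le 7$. Later progress concerns forbidden induced paths: Lucke, Marchand and Olbrich~\cite{LMO} solve \MC\ on $P_8$-free graphs. This does not cover $5$-chordal graphs, which may contain arbitrarily long induced paths.

\paragraph{Our contributions}
We close the gap for \MC\ and \DPM\ with a single algorithm.

\begin{theorem}\label{thm:main}
Given a $7$-chordal graph $G$ and a set $V_0\subseteq V(G)$, one can decide in polynomial time whether $G$ has a matching that covers $V_0$ and contains a matching cut.
\end{theorem}

The choice $V_0=\emptyset$ gives \MC, and $V_0=V(G)$ gives \DPM. With Theorem~\ref{thm:hard} we obtain the dichotomy shown in Table~\ref{tab}.

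\begin{theorem}
On $k$-chordal graphs, \MC\ and \DPM\ are polynomially solvable if $k\le 7$ and $\NP$-complete if $k\ge 8$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{@{}lccccc@{}}
\toprule
$k$ & $\le 4$ & $5$ & $6$ & $7$ & $\ge 8$\\
\midrule
\MC & $\Po$ & $\Po\,(\star)$ & $\Po\,(\star)$ & $\Po\,(\star)$ & $\NPC$\\
\DPM & $\Po$ & $\Po\,(\star)$ & $\Po\,(\star)$ & $\Po\,(\star)$ & $\NPC$\\
\bottomrule
\end{tabular}
\caption{Complexity on $k$-chordal graphs. Entries marked $(\star)$ are new.}\label{tab}
\end{table}

The algorithm is a dynamic program. Each subproblem is described by a bounded number of guesses about a solution. We find a balanced separator that consists of boundedly many vertices and common neighbourhoods of two vertices. We then show that, after boundedly many further guesses, such a common neighbourhood interacts with the rest of the graph as in an ordinary matching problem. Removing the separator lets us forget half of the old guesses, which keeps the number of subproblems polynomial.

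Several ingredients are not new. The forcing rules, including the colouring of components that see only one colour, are standard; see~\cite{KL,LL19,LMO}. Matchings were used in~\cite{LPR,LMO} to colour independent vertices that see both colours. We rely on the dominated bags of Kosowski, Li, Nisse and Suchan~\cite{KLNS}. Our separator lemma is related to Wei{\ss}auer's theorem~\cite{Wei} that $k$-chordal graphs of large treewidth contain large complete bipartite subgraphs.

Section~\ref{sec:pre} fixes the terminology and proves the separator lemma. Section~\ref{sec:str} contains the structural part, and Section~\ref{sec:alg} the algorithm. Section~\ref{sec:con} lists what remains.

\section{Preliminaries}\label{sec:pre}

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. The length of a path $P$ is $\ell(P)$. \emph{Bounded} means bounded by an absolute constant. Whether a graph has a matching covering a given set can be decided in polynomial time~\cite{Edm}. This settles Theorem~\ref{thm:main} for disconnected graphs. So let $G=(V,E)$ be connected and $7$-chordal, and let $V_0\subseteq V$.

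A \emph{solution} is a red-blue colouring that uses both colours, together with a matching that covers $V_0$ and contains all bichromatic edges. Vertices matched to each other are \emph{mates}. A vertex is \emph{saturated} if it is incident with a bichromatic edge. A cycle has an even number of bichromatic edges and these are disjoint, so an induced cycle has at most two.

A solution is \emph{connected} if both colour classes induce connected graphs. If there is a solution, there is a connected one. Indeed, take a component $X$ of the red class and a component $Y$ of $G-X$, colour $Y$ blue and $V\setminus Y$ red, and keep the matching.

\paragraph{Facts and cells}
A \emph{fact} is either the colour of a vertex or a \emph{status} of a vertex $v$. A status gives the colour of $v$, and either names the mate of $v$ (a neighbour) with its colour, or declares $v\notin V_0$ unmatched. The \emph{closure} of a set $\Gamma$ of facts is obtained as follows. Vertices with a status, and their mates, are \emph{dead}. Then we apply these rules exhaustively.
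\begin{itemize}
\item[(R1)] Each neighbour of a dead vertex $v$, other than its mate, gets the colour of $v$.
\item[(R2)] A vertex with two neighbours of the same colour gets that colour.
\item[(R3)] If one vertex of a triangle is coloured, the other two get its colour.
\item[(R4)] Adjacent vertices of different colours become mates and are dead.
\end{itemize}
The set $\Gamma$ is \emph{consistent} if no vertex gets two colours or two statuses. Vertices that are not dead are \emph{live}. The components of the subgraph induced by the live vertices are the \emph{cells} of $\Gamma$. When a solution is fixed, we call facts \emph{true} if they hold in it. Everything derived from true facts is true.

\begin{lemma}\label{lem:forget}
Let $\Gamma$ and $\Delta$ be true, let $Z$ be a cell of $\Delta$, and let $\Gamma_Z$ consist of the facts of $\Gamma$ that mention a vertex of $Z$. Then $\Gamma\cup\Delta$ and $\Gamma_Z\cup\Delta$ have the same cells inside $Z$, with the same colours.
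\end{lemma}
\begin{proof}
The vertices of $N(Z)$ are dead for $\Delta$ and have no mates in $Z$. By (R1), every vertex of $Z$ with a neighbour outside $Z$ already has the colour of that neighbour. Hence a rule application involving a vertex outside $Z$ gives nothing new about $Z$.
\end{proof}

\paragraph{Separators}
For $S\subseteq V$, let $\overline S$ consist of $S$ and all vertices with at least two neighbours in $S$.

\begin{lemma}\label{lem:sep}
For any non-negative vertex weights there is a set $S$ with $|S|\le 210$ such that every component of $G-\overline S$ has at most half of the total weight.
\end{lemma}
\begin{proof}
Call a set \emph{heavy} if it has more than half of the weight. Suppose that $G-\overline S$ has a heavy component $K(S)$ whenever $|S|\le 210$. It is unique, and it can only shrink as $S$ grows.

By~\cite{KLNS}, a $k$-chordal graph has a tree decomposition in which each bag is dominated by at most $k-1$ of its vertices. Heavy connected sets intersect pairwise, so some bag meets them all. Thus there is $D\subseteq K(S)$ with $|D|\le 6$ such that $N[D]$ meets every heavy connected subset of $K(S)$. Starting from $S_0=\emptyset$, choose such a set $D_i\subseteq K(S_{i-1})$ and put $S_i=S_{i-1}\cup D_i$, for $i=1,\dots,5$.

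Each $D_i$ has a vertex $d_i$ with a neighbour in $K(S)$ for \emph{all} $S\supseteq S_5$ with $|S\setminus S_5|\le 30$. Otherwise the union $S$ of at most six counterexamples has $|S|\le 210$, and $K(S)$ misses $N[D_i]$. Each $d_i$ has at most one neighbour among $d_1,\dots,d_{i-1}$. So three of these five vertices are pairwise non-adjacent.

Let $d,d'$ be two of the three, and let $S\supseteq S_5$ with $|S\setminus S_5|\le 4$. We claim that there is an induced path $d,x,y,d'$ with $x,y\in K(S)$. Choose induced $d$--$d'$ paths $Q_1,\dots,Q_6$ successively, the interior of $Q_j$ lying in $K(S\cup Q_1^-\cup\dots\cup Q_{j-1}^-)$. Here $Q^-$ consists of the first five inner vertices of $Q$, or of all if there are fewer. Each path has length at least $3$. Suppose all have length at least $4$. The first vertex of $Q_6^-$ has no neighbour in $Q_1^-\cup\dots\cup Q_5^-$, and each other vertex of $Q_6^-$ has at most one. So some $Q_j^-$ is anticomplete to $Q_6^-$.

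If the interiors of $Q_j$ and $Q_6$ are anticomplete, these paths form an induced cycle of length at least $8$. Otherwise, let the $a$th inner vertex of $Q_j$ be adjacent to the $b$th inner vertex of $Q_6$, with $a+b$ minimum. Together with $d$, the two initial subpaths form an induced cycle of length $a+b+1\ge 8$. This proves the claim.

Apply the claim to the three pairs in turn, adding $x$ and $y$ to $S$ each time. The only neighbour of $x$ in the current $S$ is $d$, and that of $y$ is $d'$. We obtain an induced $9$-cycle, a contradiction.
\end{proof}

\section{Structural results: Proof of Theorem~\ref{thm:str}}\label{sec:str}

A \emph{decomposition} consists of a consistent set $\Gamma_0$ of facts, a set $T$ of live vertices called \emph{terminals}, and a partition of the other live vertices into possibly empty classes $K_\emptyset$, $K_u$ for $u\in T$, and $K_{uv}$ for the pairs $\{u,v\}\subseteq T$. Each terminal has a prescribed colour, and adjacent terminals have the same colour. Every edge between live vertices must lie within a class or within $T$, or else join
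\begin{itemize}
\item[(D1)] a terminal $u$ to a vertex of $K_u$ or of some $K_{uv}$, or
\item[(D2)] a vertex of $K_u$ to a vertex $x$ of some $K_{uv}$, where $x$ is adjacent to $u$ and to some $u'\in K_{uv}\cup\{v\}$, and the closure of $\Gamma_0$ gives $u$ and $u'$ different colours.
\end{itemize}
It is \emph{true} if its facts and prescribed colours are true.

Given a solution, two sets $D_1,D_2$ are \emph{hubs} if they are connected, have at most $12$ vertices each, lie in the same colour class, have a common neighbour, and each $D_i$ contains exactly one saturated vertex $a_i$, with $a_1\neq a_2$.

\begin{theorem}\label{thm:str}
There is a constant $c$ such that one can compute in polynomial time a list of decompositions, each with at most $c$ facts, with the following property. For every connected solution and all hubs $D_1,D_2$, the list contains a true decomposition in which every vertex with neighbours in both $D_1$ and $D_2$ is dead or a terminal.
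\end{theorem}

For the rest of this section, fix a connected solution and hubs $D_1,D_2$, say red. Let $b_i$ be the mate of $a_i$.

\subsection{Frames}

A true set of facts is \emph{connected} if it mentions $a_1$ and $b_1$, and the mentioned vertices of each colour induce a connected graph.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ be connected, and let $v$ be mentioned or adjacent to a mentioned vertex. Then $\Gamma$ extends to a connected set that contains the status of $v$ and whose size is bounded in terms of $|\Gamma|$.
\end{lemma}
\begin{proof}
It suffices to show how to mention a neighbour $v$ of a mentioned vertex $u$, since the same can then be done for the mate of $v$. If $u$ and $v$ have the same colour, add the colour of $v$. Otherwise let $u$ be red, say. Take an induced path $P$ of mentioned red vertices from $u$ to $a_1$, and an induced blue path $Q$ from $v$ to $b_1$. At most $|V(P)|$ vertices of $Q$ have a neighbour on $P$, and both ends do. The subpath between two consecutive such vertices lies on an induced cycle. Hence $\ell(Q)\le 4|V(P)|$, and we add the colours of the vertices of $Q$.
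\end{proof}

A \emph{frame} is a connected set of facts that contains the statuses of all vertices of a connected red set including $D_1\cup D_2$, and of a connected blue set including $b_1,b_2$. By Lemma~\ref{lem:ext} there is a frame of bounded size.

Consider the closure of a frame. Suppose that a component of the uncoloured vertices has no blue neighbour. Since the solution is connected, this component is red in the solution, and we colour it red. We do the same with the colours exchanged. The vertices that are still uncoloured are \emph{free}. From now on, \emph{red} and \emph{blue} refer to this partial colouring, and we say \emph{true colour} for the solution. The red vertices induce a connected graph, and so do the blue ones.

A red vertex $v$ is \emph{anchored} if no live vertex other than $v$ separates $v$ from $a_1$ in the red subgraph. Anchored blue vertices are defined in the same way, with $b_1$. All other vertices, including the free ones, are \emph{loose}. The vertices of $D_1\cup D_2\cup\{b_1,b_2\}$ are dead and anchored. When the frame grows, anchored vertices remain anchored.

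\begin{observation}\label{obs}
The following hold, also with the colours exchanged.
\begin{itemize}
\item[(i)] A live blue vertex has no red neighbour. A free vertex has no dead neighbour and at most one blue neighbour. Every component of the free vertices has a blue neighbour.
\item[(ii)] Every vertex of a blue path between two distinct anchored vertices is anchored. For every live $u$, the anchored blue vertices other than $u$ induce a connected graph.
\item[(iii)] A loose vertex has at most one anchored blue neighbour. Every neighbour of a dead anchored vertex, except possibly its mate, is anchored.
\item[(iv)] Every component of the loose blue vertices has exactly one anchored blue neighbour, called its \emph{gate}.
\end{itemize}
\end{observation}
\begin{proof}
Part (i) follows from the rules. For (ii), let $v$ be an inner vertex of the path and let $u\ne v$ be live. One of the two subpaths starting at $v$ avoids $u$, and its other end reaches $b_1$ without using $u$. So $v$ is anchored. The second statement follows by applying this to paths to $b_1$ that avoid $u$. Parts (iii) and (iv) follow from (ii), (R1) and (R2).
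\end{proof}

We use Observation~\ref{obs} without further reference. Let $F$ be the set of live vertices with neighbours in both $D_1$ and $D_2$. They are anchored and red. A \emph{source} is a connected set of live anchored red vertices that contains a neighbour of $D_1$ and a neighbour of $D_2$.

An \emph{escape} consists of a source $P$, two adjacent live loose vertices $z_1,z_2$, and a connected set $Y\ni b_1,b_2$ whose vertices are blue, or live and loose. We require that $z_2\notin Y$, that $P\cup\{z_1\}$ and $Y\cup\{z_2\}$ are disjoint and connected, and that $z_1z_2$ is the only edge between them.

\begin{lemma}\label{lem:escape}
There is a frame of bounded size without an escape.
\end{lemma}
\begin{proof}
Start with a frame of bounded size. While there is an escape, perform the following \emph{round}.

For $i=1,2$, take an induced $z_1$--$a_i$ path through $P\cup D_i$ and an induced $z_2$--$b_i$ path through $Y$. The set $D_i$ has no live loose neighbour, and $b_i$ is its only blue neighbour. So the two paths form an induced cycle $Z_i$. Follow $Z_1$ from $z_2$, away from $z_1$, to the first vertex $b_i\in\{b_1,b_2\}$. Call $i$ the \emph{type} of the round. Let $Y'$ be the set of vertices passed after $z_2$, including $b_i$, and let $P'=P\cap Z_{3-i}$. Put $U=P'\cup\{z_1,z_2\}\cup Y'$, so $|U|\le 10$. Let $L$ be the set of live loose vertices of $U$. Using Lemma~\ref{lem:ext}, add the statuses of all vertices of $U$ and of all anchored neighbours of $L$.

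The cycle $Z_1$ has only one truly bichromatic edge besides $a_1b_1$. So after the round, each vertex of $U$ is joined to $D_{3-i}$ or to $b_i$ by a monochromatic path of dead vertices. Hence all of $U$ is dead and anchored.

We show that there are fewer than $164$ rounds. Index the above sets by the round. The sets $L_j$ are pairwise disjoint, and so are the sets $P'_j$.

\emph{Every vertex $w$ has neighbours in at most two sets $L_j$.} After the first such round, $w$ is anchored or dead. If it is anchored at the second such round, its status is added. If it is dead, its neighbour in $L$ is live, hence not its mate, and this neighbour becomes dead and anchored. In both cases $w$ is dead and anchored afterwards, so it has no live loose neighbour from then on.

Say that $j$ \emph{disturbs} $j'\neq j$ if a vertex of $U_j$ lies in $L_{j'}$, has a neighbour in $L_{j'}$, or is joined to $P'_{j'}$ by a truly bichromatic edge. Each round disturbs at most $40$ others. So among any $82$ rounds of the same type $i$ there are two, $j$ and $j'$, neither of which disturbs the other.

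The sets $P^*=P'_j\cup P'_{j'}\cup D_{3-i}$ and $Y^*=Y'_j\cup Y'_{j'}$ are connected. They are anticomplete, because $b_{3-i}\notin Y^*$ and every vertex of $Y^*$ is truly blue or lies in $L_j\cup L_{j'}$. The edges $z_1z_2$ of the two rounds are anticomplete. The two vertices $z_1$ have neighbours in $P^*$, but no common one there and none in $Y^*$. The same holds for the two vertices $z_2$, with $P^*$ and $Y^*$ exchanged. Shortest connections through $P^*$ and $Y^*$ now give an induced cycle of length at least $8$, a contradiction.
\end{proof}

From now on we fix a frame as in Lemma~\ref{lem:escape}.

\subsection{Exits}

A \emph{bridge} is a live loose vertex with anchored neighbours of both colours, its \emph{ends}. Bridges are free and their ends are live. By (R3), adjacent bridges have no common end. A bridge is \emph{isolated} if it is adjacent to no other bridge.

On a path of live vertices, a \emph{run} is a maximal subpath of anchored vertices, and a \emph{segment} is a maximal subpath of loose vertices. Runs are monochromatic. A segment between two runs of the same colour has at least two vertices, one of which is free. A path of live vertices is \emph{simple} if its ends are anchored and all its segments are single isolated bridges. A \emph{leg} is a simple path that starts in $F$.

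Let $p$ be a live anchored vertex. A \emph{backing} of $p$ is a source containing $p$, or a leg ending at $p$ whose last edge joins two anchored vertices.

The next definition is stated for red $p$; for blue $p$, exchange the colours. An \emph{exit} from $p$ is an induced path $p,v_1,\dots,v_k,t$ of live vertices in which $v_1$ is loose, every anchored $v_i$ is red and outside $F$, no two consecutive $v_i$ are anchored, and one of the following holds.
\begin{itemize}
\item[(E1)] The vertex $t$ is anchored and blue, $k\ge2$, and every other anchored blue vertex with a neighbour among the $v_i$ is adjacent to $v_1$.
\item[(E2)] The vertex $t$ lies in a component $B$ of the loose blue vertices, $v_k$ is the only $v_i$ with a neighbour in $B$, and none of $v_1,\dots,v_k,t$ has an anchored blue neighbour.
\end{itemize}
The exit is \emph{long} if $k\ge 2$, and it goes \emph{through} a set if that set contains all $v_i$. A set $Q\ni p$ is \emph{clear} of the exit if $Q\setminus\{p\}$ is anticomplete to $\{v_1,\dots,v_k\}$. If a path satisfies everything for (E1) except the last condition, we get a long exit by stopping at the first $v_i$ with an anchored blue neighbour not adjacent to $v_1$, and appending that neighbour.

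\begin{lemma}\label{lem:exit}
Consider an exit from $p$.
\begin{itemize}
\item[(a)] If a leg that ends at $p$ and contains a bridge is clear of it, then all $v_i$ are loose.
\item[(b)] If a backing $Q$ of $p$ is clear of it, then the exit has type (E2), $k=1$, and $Q$ contains the gate of $B$.
\end{itemize}
In particular, no backing is clear of a long exit, and no source is clear of any exit.
\end{lemma}
\begin{proof}
We write the proof for red $p$. For blue $p$ only the first of the two cases below occurs, and it is symmetric. In case (E1), let $Y$ consist of the anchored blue vertices not adjacent to $v_1$. In case (E2), let $Y$ consist of $B$ and all anchored blue vertices. Then $Y$ is connected and contains $b_1,b_2$, and $v_kt$ is the only edge between $Y$ and $\{p,v_1,\dots,v_k\}$. Note that an anchored $v_j$ has $3\le j<k$.

\emph{Case 1: $Q$ is a leg containing a bridge.} Let $x$ be its last bridge, with red end $g$ and blue end $u$. As $Q$ is clear of the exit, $u\in Y\setminus\{t\}$. Take a shortest $t$--$u$ path in $Y$, of length $d\geq1$, and a shortest $g$--$p$ path in the last run of $Q$, of length $d'$. With $x$ and the exit they form an induced cycle, so
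\[(k+1)+d+2+d'\le 7 .\]
Thus $k\le 3$, which proves (a).

If $Q$ is a backing, then $d'\ge1$ and $k+d\le 3$. In case (E2) we have $d\ge2$, so $k=1$, $d=2$ and $u$ is the gate. In case (E1) we get $k=2$ and $tu\in E$. Then $t,v_2,v_1,p$ is a long exit from $t$. The part of $Q$ up to $u$, followed by $t$, is a backing of $t$ that is clear of this exit and has fewer bridges. This is impossible by induction on the number of bridges.

\emph{Case 2: $Q$ is a source.} This includes every leg without a bridge. Suppose first that all $v_i$ are loose. If $k\ge2$, then $Q$, $v_1$, $v_2$ and $Y\cup\{v_3,\dots,v_k\}$ form an escape. If $k=1$, we get an escape from $Q$, $v_1$, $t$ and the anchored blue vertices together with the interior of a shortest path through $B$ from $t$ to the gate.

So let $v_j$ be the first anchored $v_i$. As $v_j\notin F$, it has no neighbour in some hub $D_i$. Suppose a later $v_l$ has one, and take $l$ minimum. Then $l\ge j+3\ge6$, and $p,v_1,\dots,v_l$ closes through $Q\cup D_i$ to an induced cycle of length at least $8$. If there is no such $v_l$, take the exit, a shortest $t$--$b_i$ path in $Y$ and a shortest $a_i$--$p$ path in $Q\cup D_i$. They form an induced cycle, which has at least $k+4\ge 8$ vertices because $t$ is live and $b_i$ is dead.
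\end{proof}

\subsection{The core and its atoms}

Form a graph on the live anchored vertices whose edges are the edges of $G$ between them and the isolated bridges. Add all edges within $F$. The \emph{core} $\Sigma$ is the vertex set of the block containing $F$; put $\Sigma=F$ if $|F|\le 1$. By the standard properties of blocks:
\begin{itemize}
\item[(S1)] A simple path between two distinct vertices of $\Sigma$ has all its anchored vertices in $\Sigma$.
\item[(S2)] Any two distinct vertices of $\Sigma$ are the ends of two disjoint legs.
\end{itemize}
A \emph{core bridge} is an isolated bridge with both ends in $\Sigma$. Delete $\Sigma$ and the core bridges from the graph of live vertices. The components that remain are the \emph{atoms}.

For an atom $J$, let $A=A(J)$ consist of $J$ and the core bridges adjacent to $J$. The \emph{support} of $J$ is the set of vertices of $\Sigma$ with a neighbour in $A$. The atom \emph{hangs at} $t\in\Sigma$ if each of its live neighbours is $t$ or a core bridge with end $t$.

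Let $J\subseteq A'\subseteq A$. Two disjoint legs $Q_1,Q_2$ with last vertices $p,q\in\Sigma$ \emph{fit} $A'$ if $p$ and $q$ have neighbours in $A'$ and the rest of the legs is anticomplete to $A'$. An \emph{ear} is a $p$--$q$ path with non-empty interior in $A'$ that has as few anchored vertices as possible and, subject to this, is shortest. It is induced, apart from a possible edge $pq$.

\begin{lemma}\label{lem:two}
Let $Q_1,Q_2$ fit $A'$, and let $I$ be an ear.
\begin{itemize}
\item[(a)] If $p$ and $q$ have different colours, the interior of $I$ is a single core bridge.
\item[(b)] If they have the same colour, then $Q_1\cup Q_2$ contains a backing of $p$. If $pq\notin E$, it contains one that does not use $q$.
\item[(c)] Let $p$ and $q$ have the same colour and no long exit through $A'$. Assume that $I$ contains a core bridge, or that the legs fit $A$ and $p,q$ have no long exit through $A$. Then the first and last inner vertices of $I$ are core bridges with a common end.
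\end{itemize}
\end{lemma}
\begin{proof}
\emph{Case 1: some edge joins $Q_1$ and $Q_2$.} The colours are symmetric in this case; let $p$ be red. Let $O$ be a shortest $p$--$q$ path in $G[Q_1\cup Q_2]$. Since the bridges on the legs are isolated, $O$ is simple and contains a monochromatic edge. The paths $I$ and $O$ form an induced cycle, so $\ell(I)+\ell(O)\le7$. If $O$ starts with a monochromatic edge $ps$, then the leg containing $s$, cut at $s$ and followed by $p$, is a backing of $p$. It uses $q$ only if $s=q$.

By (S1), $I$ contains a loose vertex. Let $p'$ and $q'$ be the inner ends of its first and last runs. We record the following, and its analogue for $q'$.
\begin{itemize}
\item[$(*)$] If $p'\ne p$, then $Q_1$ extended along $I$ is a backing of $p'$. Apart from $p'$, it has no neighbour in the component of the loose vertices of $J$ that contains the successor of $p'$ on $I$.
\end{itemize}
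Indeed, such a neighbour would give a $p$--$q$ path with fewer anchored vertices.

For (a), we have $\ell(O)\ge3$ and $\ell(I)\le4$, so $I$ has exactly one segment. If $p'=p$ and $q'=q$, then $O$ has exactly one bridge, as $\ell(O)\le5$, and so one of its end edges is monochromatic. By symmetry we may thus assume that $p'$ has a backing that does not use $q$, namely the one from $(*)$ if $p'\neq p$. By Lemma~\ref{lem:exit}, the segment is a single bridge $x$. It is isolated, since a neighbouring bridge $x'$ with blue end $t'$ would give a long exit $p',x,x',t'$ of which the backing is clear. So $I$ is simple, and (S1) gives (a).

Now let $q$ be red. Then $\ell(I)\ge3$ and $\ell(O)\le4$, so $O$ has no bridge. This gives (b). For (c), note that $\ell(I)\le 6$, so at most one vertex strictly between $p'$ and $q'$ is anchored and red. Each long exit from $p'$ found below is impossible, by hypothesis if $p'=p$, and by $(*)$ and Lemma~\ref{lem:exit} otherwise. The same goes for $q'$.

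Suppose first that some inner vertex of $I$ has an anchored blue neighbour. Follow $I$ from $p'$ to the first such vertex $x_1$, and then to its neighbour $t_1$. This is not a long exit, so $x_1$ is a bridge with ends $p',t_1$. It is isolated as before. In the same way we find an isolated bridge $x_2$ on $I$ with ends $q',t_2$.

Assume $t_1\ne t_2$. Then $t_1$ follows $x_1$ on $I$. Otherwise $I$ would lead from $p'$ to a first vertex with an anchored blue neighbour other than $t_1$, giving a long exit. Likewise $t_2$ precedes $x_2$. As $t_1$ and $t_2$ are at distance at most $2$ on $I$, the ear is simple, contrary to (S1). Hence $t_1=t_2$. Applying (S1) to the path $p,\dots,p',x_1,t_1,x_2,q',\dots,q$ gives (c).

Suppose next that no inner vertex of $I$ has an anchored blue neighbour. Then the second alternative in (c) holds. Let $C$ be the union of the components of the live loose vertices that meet $I$. Note that $p'\neq p$ or $q'\ne q$ forces $I$ to have only one segment.

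If a vertex of $C$ has an anchored blue neighbour, take a shortest path $\Psi$ in $C$ from $I$ to such a vertex $z$. Then $z\in A$ and $\Psi-z\subseteq J$. The vertex $z$ has only one anchored red neighbour, if any, so we may assume that it has none in the first run of $I$. An induced $p'$--$z$ path through $\Psi$ and the part of $I$ between $p'$ and $q'$ gives a long exit, a contradiction.

Otherwise $C\subseteq J$. Since $C$ contains a free vertex, it meets a component $B$ of the loose blue vertices. We may assume that the gate of $B$ is not on $Q_2$. Take a shortest path from $p'$, through $C$ and the part of $I$ between $p'$ and $q'$, to a vertex with a neighbour in $B$. It gives an exit of type (E2), which cannot be long. Now follow $Q_2$ to its first vertex on $O$, then $O$ to $p$, then $I$ to $p'$. This is a backing of $p'$ that is clear of the exit and misses the gate, contrary to Lemma~\ref{lem:exit}.

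\smallskip
\emph{Case 2: $Q_1$ and $Q_2$ are anticomplete.} Here red is again the colour of the hubs. We may take the legs induced, so $\Lambda=Q_1\cup I\cup Q_2$ is an induced path with both ends in $F$. Call the subpath from one red run of $\Lambda$ to the next a \emph{stretch}; it has length at least $3$. Only anchored red vertices of $\Lambda$ have neighbours in $D_i$, and two consecutive such vertices are at distance at most $5$ on $\Lambda$. Hence every red run of $\Lambda$ is a source, and every stretch has length at most $5$.

Consider a stretch between red runs $\rho$ and $\rho'$. We claim that some inner vertex has an anchored blue neighbour. If not, its interior is a segment. Let $C$ be the component of the live loose vertices containing it. If a vertex of $C$ has an anchored blue neighbour, extend the segment by a shortest path in $C$ to such a vertex $z$. Then $z$ is anticomplete to $\rho$ or $\rho'$, say to $\rho$, and a shortest path from $\rho$ to $z$ in the extended segment gives a long exit. Otherwise $C$ meets a component of the loose blue vertices, and a shortest path from $\rho$ through $C$ to this component gives an exit of type (E2). The source $\rho$ is clear of either exit, which proves the claim.

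By Lemma~\ref{lem:exit}, the first inner vertex $x$ of the stretch is therefore a bridge, say with blue end $t$. If the next vertex is loose, then no inner vertex has an anchored blue neighbour other than $t$, by the same lemma. The same holds from the side of $\rho'$. So either the stretch consists of two bridges around a blue run, or its interior is one segment that starts and ends with bridges having the same blue end $t$. In the latter case call $t$ its \emph{centre}.

These bridges are isolated. This is clear if $x$ is on a leg. Otherwise, a neighbouring bridge $x'$ lies in $J$ and gives a long exit from $\rho$. So the red end of $x'$ is another vertex of $\rho$, and it lies on $I$. Rerouting $I$ through $x'$ saves an anchored vertex, a contradiction.

In $I$, replace every segment that has a centre by its first bridge, the centre and its last bridge. We get a $p$--$q$ walk $I'$ along monochromatic edges and isolated bridges. By (S1), whenever $I'$ visits an anchored vertex outside $\Sigma$, its previous and next visits to $\Sigma$ are at the same vertex. The vertices $p$ and $q$ occur only once on $I'$, as $I$ is induced. So the anchored vertex after $p$ on $I'$ is $q$ or a centre in $\Sigma$, and symmetrically for $q$.

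In the first case, the interior of $I$ is a single core bridge, and $p,q$ have different colours. In the second case $p$ and $q$ are red, and their runs in $\Lambda$ are sources contained in their own legs. Moreover, any two centres on $I'$ are separated by an anchored vertex of $J$, so all centres that lie in $\Sigma$ coincide. This proves (a), (b) and (c).
\end{proof}

\begin{lemma}\label{lem:three}
If an atom $J$ hangs at no vertex, then there are no three disjoint legs ending in its support.
\end{lemma}
\begin{proof}
Suppose there are such legs $Q_1,Q_2,Q_3$. Cut each at its first vertex $g_i$ in the support. Then any two of them fit $A$. Let $g_1$ and $g_2$ have the same colour.

\emph{Step 1: $g_1$ and $g_2$ have no long exit through $A$.} Otherwise take a shortest long exit through $A$ from a vertex $g_i$ of this colour, say $g_1,v_1,\dots,v_k,t$. By Lemma~\ref{lem:exit}(b), $Q_1$ is not a backing. So it contains a bridge, and all $v_i$ are loose by Lemma~\ref{lem:exit}(a). The backing given by Lemma~\ref{lem:two}(b) is not clear of the exit, so $g_2$ has a neighbour among the $v_i$. Its last such neighbour is $v_k$, as there is no shorter long exit.

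If $g_3$ had the same colour, it would be adjacent to $v_k$ as well, which is impossible. So it has the other colour. By Lemma~\ref{lem:two}(a), there are core bridges $x_1,x_2\in A$, where $x_i$ has ends $g_i$ and $g_3$. Apply Lemma~\ref{lem:two}(a) to $Q_1,Q_3$ and $A'=J\cup\{v_1,x_2\}$. It shows that $v_1$ is adjacent to $g_3$. Applied to $Q_2,Q_3$ and $J\cup\{v_k,x_1\}$, it shows that $v_k$ is adjacent to $g_3$. Both (E1) and (E2) forbid this.

\emph{Step 2.} By Lemma~\ref{lem:two}(c), there are $t\in\Sigma$ and core bridges $x_1,x_2\in A$, where $x_i$ has ends $g_i$ and $t$. The vertex $t$ is not on $Q_1\cup Q_2$. Let $A^\circ$ be $A$ without the core bridges that have $t$ as an end. As $J$ does not hang at $t$, some vertex of $\Sigma\setminus\{t\}$ has a neighbour in $A^\circ$.

Possibly after exchanging the indices $1$ and $2$, we shall find a leg $Q$ ending at a vertex $g\neq t$, and a neighbour $w\in A^\circ$ of $g$, such that
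\begin{itemize}
\item $Q$ and $Q_2$ fit $A'=J\cup\{w,x_2\}$, and $x_2$ is the only neighbour of $g_2$ in $A'$;
\item if $g$ has the colour of $g_2$, it has no long exit through $A'$.
\end{itemize}
Then every ear ends with $x_2,g_2$. By Lemma~\ref{lem:two}(a) or (c), $g$ and $t$ are the ends of a core bridge in $A'$. Neither $w$ nor $x_2$ is such a bridge, and this contradiction finishes the proof.

Suppose first that $g_1$ or $g_2$ has a neighbour in $A^\circ$. They do not both have a neighbour in $J$, by Lemma~\ref{lem:two}(c) with $A'=J$. So we may assume that $g_1$ has a neighbour $w\in A^\circ$ and $g_2$ has none in $J$. Take $Q=Q_1$.

Otherwise, by (S2) there is a leg that avoids $t$ and ends at a vertex $g$ with a neighbour $w\in A^\circ$. Cut it at the first such vertex. If it meets $Q_1\cup Q_2$, reroute its initial part along the leg it meets last. We may assume that the resulting leg $Q$ is disjoint from $Q_2$. The first requirement then holds. If $gg_2\notin E$, the second follows from Lemmas~\ref{lem:two}(b) and~\ref{lem:exit}. If $gg_2\in E$, let $Q$ instead be $Q_2$ followed by $g$, and exchange the indices. Now $Q$ is itself a backing of $g$, and both requirements hold.
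\end{proof}

\subsection{The decomposition}

Let $H$ be the graph on $\Sigma$ whose edges are the edges of $G[\Sigma]$ and the core bridges. A \emph{pocket} is a non-empty set $X\subseteq\Sigma\setminus F$ with $|N_H(X)|\le2$. By (S2), every non-empty subset of $\Sigma\setminus F$ has at least two neighbours in $H$. So every pocket has exactly two.

If two pockets intersect, their union is a pocket, by the submodularity of $|N_H(\cdot)|$. If they are disjoint and adjacent in $H$, their union is also a pocket, as each contains a neighbour of the other. Hence the maximal pockets are pairwise anticomplete in $H$. Let $T$ consist of the vertices of $\Sigma$ that lie in no pocket, with their colours. Then $F\subseteq T$.

Let $J$ be an atom that has a live neighbour and hangs at no vertex. We claim that \emph{its support is a pair of terminals or is contained in $N_H[X]$ for a maximal pocket $X$.} By Lemma~\ref{lem:three} and Menger's theorem, a set $S$ of at most two vertices separates the support from $F$ in $H$. If the support is not contained in $S$, then the components of $H-S$ that meet it form a pocket with neighbourhood $S$, and the claim follows.

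Otherwise the support is a pair $\{u,v\}$, and it suffices to show that $uv\in E(H)$. By (S2) there are legs to $u$ and $v$ that fit $A$. If $u$ and $v$ have different colours, use Lemma~\ref{lem:two}(a). If they have the same colour and are non-adjacent, they have no long exits through $A$, by Lemmas~\ref{lem:two}(b) and~\ref{lem:exit}. Then Lemma~\ref{lem:two}(c) gives a third vertex in the support, a contradiction. This proves the claim.

Let $K_\emptyset$ consist of the atoms without live neighbours. For each other atom that hangs at some vertex, choose one such vertex. Let $K_u$ consist of the atoms for which the terminal $u$ was chosen. For terminals $u,v$, let $K_{uv}$ consist of
\begin{itemize}
\item the maximal pocket $X$ with $N_H(X)=\{u,v\}$, if there is one (otherwise put $X=\emptyset$);
\item the core bridges with both ends in $X\cup\{u,v\}$;
\item the hanging atoms whose chosen vertex is in $X$;
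\item the non-hanging atoms whose support is contained in $X\cup\{u,v\}$.
\end{itemize}
Every edge between two classes joins an atom in some $K_u$ to a core bridge with end $u$. The ends of a bridge have a free neighbour, so they are coloured already by the closure. Thus (D1) and (D2) hold, and we have a true decomposition with $F\subseteq T$.

The construction takes polynomial time, given the frame, $D_1$, $D_2$, $a_1$ and $b_1$. We try all choices of bounded size and keep the outcomes that are decompositions. This proves Theorem~\ref{thm:str}.\qed

\section{Polynomial results: Proof of Theorem~\ref{thm:main}}\label{sec:alg}

Let $h$ be a constant, to be fixed below. All sets of facts used by the algorithm have size at most $h$.

An \emph{instance} is a cell $Z$ of a consistent set of facts, together with the colours that the closure gives to $Z$. Instances with the same vertex set and the same colours are identified. An instance is \emph{solvable} if its colouring extends to all of $Z$ so that some matching of $G[Z]$ covers $V_0\cap Z$ and contains all bichromatic edges of $G[Z]$.

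\paragraph{The algorithm}
We \emph{accept} instances by the following three rules until nothing changes. Let $Z$ be a cell of $\Gamma$. A set $\Gamma'\supseteq\Gamma$ \emph{settles} $K\subseteq V$ if it is consistent and all its cells contained in $K\cap Z$ have been accepted.
\begin{itemize}
\item[(A1)] Accept $Z$ if at most one colour occurs on it and $G[Z]$ has a matching covering $V_0\cap Z$.
\item[(A2)] Accept $Z$ if some $\Gamma'\supseteq\Gamma$ settles $Z$.
\item[(A3)] Accept $Z$ if the following test succeeds for a decomposition from Theorem~\ref{thm:str} with $\Gamma_0\subseteq\Gamma$.
\end{itemize}
A status $s$ of a terminal $u$ is \emph{admissible} if it gives $u$ its prescribed colour and $\Gamma\cup\{s\}$ settles $K_u$. A terminal $u\in Z$ is \emph{optional} if it has an admissible status with no mate or with its mate in $K_u$. Let $s,s'$ be admissible statuses of $u,v$ such that $\Gamma\cup\{s,s'\}$ settles $K_{uv}$. Then the set of those vertices of $\{u,v\}\cap Z$ whose mate lies in $K_{uv}\cup\{u,v\}$ is a \emph{pattern} of the pair $\{u,v\}$. The test succeeds if
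\begin{itemize}
\item $\Gamma$ settles $K_\emptyset$ and every terminal has an admissible status, and
\item one can choose a pattern for each pair so that the chosen patterns are pairwise disjoint and cover all non-optional terminals in $Z$.
\end{itemize}

Finally, the algorithm answers `yes' if there is an edge $rb$ such that the single fact ``$r$ is red and its mate is the blue vertex $b$'' is consistent and all its cells are accepted.

\paragraph{Time complexity}
There are polynomially many sets of facts, instances and decompositions. It remains to see that choosing the patterns is a matching problem.

Let $\mathcal F$ be the family of patterns of $\{u,v\}$. If it is empty, the test fails. Otherwise fix $U\in\mathcal F$. For $w\in U$, add a new vertex $w'$ that is adjacent to $w$ and must be covered. For $w\in\{u,v\}\setminus U$, put $w'=w$. Add one more vertex, which need not be covered, and join it to each $w'$ with $U\triangle\{w\}\in\mathcal F$. Add the edge $u'v'$ if $U\triangle\{u,v\}\in\mathcal F$. The sets of terminals that can be matched along the edges of this gadget are exactly the members of $\mathcal F$.

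So the patterns can be chosen if and only if the union of the gadgets has a matching that covers the prescribed new vertices and the non-optional terminals in $Z$. The algorithm thus runs in polynomial time.

\paragraph{Correctness}
The next two lemmas complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}
Every accepted instance is solvable. If the algorithm answers `yes', then $G$ has a solution.
\end{lemma}
\begin{proof}
Rule (A1) is clearly sound. In a consistent closure, every edge at a dead vertex is monochromatic or joins two mates. So solutions of the cells combine with the colours and mates of the dead vertices. This justifies (A2) and the final answer.

Consider (A3). If a terminal lies in a chosen pattern, give it the status used for that pattern. Give each other terminal in $Z$ a status showing that it is optional, and each terminal outside $Z$ any admissible status. Colour and match $K_u\cap Z$ using the status of $u$, and $K_{uv}\cap Z$ using the two statuses behind the chosen pattern. In each case we use the closure and the solutions of the accepted cells. Treat $K_\emptyset\cap Z$ in the same way, using $\Gamma$.

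Once $u$ is dead, every vertex $x$ as in (D2) is coloured, and hence is dead with mate $u$ or $u'$. So each of these closures cuts the class in question off from the other classes, and its vertices are matched within the class or to its terminals. Every terminal in $Z$ is matched at most once, and is matched if it lies in $V_0$. Edges within $T$ are monochromatic, and edges of type (D1) are monochromatic or matching edges.

Finally, consider an edge of type (D2). The vertex $x$ has the colour of $u$ unless it is the mate of $u$. It is the mate of $u$ under the status used for $K_{uv}$ exactly when it is so under the status used for $K_u$. So $x$ gets the same colour in both closures, and the edge is monochromatic by (R1).
\end{proof}

\begin{lemma}
For a suitable constant $h$, the algorithm answers `yes' whenever $G$ has a solution.
\end{lemma}
\begin{proof}
Fix a connected solution. Call $R\subseteq V$ \emph{removable at cost $m$} if the following holds for every true $\Gamma$ with $|\Gamma|+m\le h$ and every cell $Z$ of $\Gamma$. There is a family of pairs $(\Delta,Z')$ such that $Z$ is accepted if all the $Z'$ are, where
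\begin{itemize}
\item $\Delta$ is a true set of at most $m$ facts, and $Z'\subseteq Z$ is a cell of $\Gamma\cup\Delta$;
\item the cell of $\Delta$ that contains $Z'$ is disjoint from $R$.
\end{itemize}
Applying this twice shows that a union of removable sets is removable at the sum of the costs. We now exhibit removable sets, at costs that do not depend on $h$.

\emph{Single vertices.} Use (A2) with the true status of the vertex.

\emph{The common neighbours of two hubs.} Take the true decomposition from Theorem~\ref{thm:str}. Add $\Gamma_0$ by (A2), and apply (A3) to each resulting cell with the true statuses. The true patterns are disjoint and cover the non-optional terminals. Here $\Delta$ consists of $\Gamma_0$ and the statuses of the at most two terminals that index a class. The cells of $\Delta$ that meet this class are contained in it, so they contain no terminal.

\emph{The set $N[d]$ for an unsaturated vertex $d$.} Let $P$ be the component containing $d$ of the subgraph induced by the unsaturated vertices. It is monochromatic, so (A1) accepts every cell of a true set that lies inside $P$. Call the vertices of $N(P)$ \emph{contacts}. They are saturated and have the colour of $P$. If there is at most one contact, it suffices to remove it. So assume there are at least two.

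Consider a path between two contacts whose interior lies in $P$ and which is induced apart from a possible edge between its ends. It has at most five inner vertices. Indeed, it closes to an induced cycle either by that edge, or by an induced path of the other colour between the mates of its ends.

Let $r$ be minimum such that two contacts have neighbours in the ball of radius $r$ around $d$ in $G[P]$. If $r\le6$, shortest paths from $d$ through $P$ to two such contacts are hubs, and all of $N(d)$ consists of common neighbours of them.

Let $r\ge7$. At most one contact has a neighbour in the ball of radius $r-1$. Choose two contacts $a_1,a_2$ of the ball of radius $r$, where $a_1$ is that contact if it exists. Choose shortest paths through $P$ from $d$ to $a_1$ and to $a_2$, the second ending with $p_7,p_6,\dots,p_1,a_2$. We can choose them so that $p_1$ is the only neighbour of $a_2$ among their vertices in $P$. By the bound above, a path with at most five vertices in $P$ leads from $p_1$ to a neighbour of $a_1$. So each $p_i$ with $i\le6$ lies in both members of a pair of hubs. Hence $R=N[p_1]\cup\dots\cup N[p_6]\cup\{a_1\}$ is removable.

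It remains to show that a connected set that meets $N[d]$ and avoids $R$ lies in $P$. If it does not, it contains a path from $N[d]$ through $P$ to a contact $a_3\ne a_2$. Using this path and $p_7,\dots,d$, extend $p_1,\dots,p_7$ to an induced path in $P$ that stops at its first vertex after $p_1$ with a neighbour in $\{a_2,a_3\}$. This path has at least seven vertices. So it forms an induced cycle of length at least $8$ with $a_2$, or it violates the bound above.

\emph{The set $\overline S$ for $|S|\le210$.} Let $d,d'\in S$ be distinct. If they have at most two common neighbours, remove these one by one. Otherwise $d$ and $d'$ have the same colour. Then either one of them is unsaturated, or $\{d\}$ and $\{d'\}$ are hubs. In all cases $N(d)\cap N(d')$ is removable at bounded cost.

Consequently there is a constant $m$ such that $\overline S\cup\{z\}$ is removable at cost $m$ whenever $|S|\le210$ and $z\in V$. Put $h=3m$. We prove by induction on $|Z|$ that every cell $Z$ of a true set $\Gamma$ with $|\Gamma|\le2m$ is accepted.

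Let each fact of $\Gamma$ put weight $1$ on one vertex that it mentions. Take $S$ from Lemma~\ref{lem:sep} and any $z\in Z$, and remove $\overline S\cup\{z\}$. Consider a resulting pair $(\Delta,Z')$, and let $Z^*$ be the cell of $\Delta$ containing $Z'$. As $Z^*$ avoids $\overline S$, its weight is at most $m$. A true fact that mentions a vertex of $Z^*$ mentions only vertices of $Z^*$, so $\Gamma$ has at most $m$ such facts. By Lemma~\ref{lem:forget}, $Z'$ is a cell of a true set of at most $2m$ facts, with the same colours. Since $z\notin Z'$, it is accepted by induction. Hence $Z$ is accepted.

Applying this to the fact given by a bichromatic edge $rb$ of the solution shows that the algorithm answers `yes'.
\end{proof}

\section{Conclusions}\label{sec:con}

\textsc{matching cut} and \textsc{disconnected perfect matching} are polynomial on $k$-chordal graphs for $k\le7$ and, by~\cite{LL}, $\NP$-complete for $k\ge8$. This answers the question of Le and Le on chordality for these two problems.

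We prove nothing new about \textsc{perfect matching cut}. Our proof starts by passing to a solution with connected colour classes, and this step may shrink the cut. We also do not improve the bound $P_{14}$ in Theorem~\ref{thm:hard}. Finally, the degree of our polynomial is very large. It would be interesting to find algorithms of low degree, even for $5$-chordal graphs.

\end{document}
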